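\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\md}[1]{\,\,(\mathrm{mod}\,\,#1)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Patterns of practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Melfi's conjecture that $m-6$, $m-2$, $m$, $m+2$ and $m+6$ are simultaneously
practical for infinitely many $m$. We also show that every admissible triple, and almost every
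admissible quadruple, has infinitely many translates consisting of practical numbers, and that
for each $k$ there are infinitely many intervals of bounded length containing $k$ practical
numbers.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the patterns that recur among the practical numbers. Following Srinivasan
\cite{Sri}, a natural number $n$ is called \emph{practical} when every natural number not
exceeding $n$ is a sum of distinct divisors of $n$. We denote these numbers by
$P_1<P_2<\cdots$. They are about as sparse as the primes, since Weingartner \cite{Wei} has
shown that their counting function is asymptotic to a constant multiple of $x/\log x$. Like
the primes, they obey local constraints. For instance, a practical number exceeding $2$ must
represent both $2$ and $4$, and is therefore divisible by $4$ or by $6$.

We call a finite set $\HH\subset\Z$ \emph{realisable} when there are infinitely many $n$ such
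that $n+h$ is practical for every $h\in\HH$. We call $\HH$ \emph{admissible} when, for each
$B$, there is an integer $n$ such that every $n+h$ with $h\in \HH$ has a practical divisor
exceeding $B$. This is a congruence condition, and every realisable set satisfies it. The
analogue of the prime $k$-tuples conjecture, discussed in quantitative form by Pomerance and
Weingartner \cite{PW}, predicts a positive answer to the following question.

\begin{question*}
Is every admissible set realisable?
\end{question*}

The best known test case is the set $\{0,\pm2,\pm6\}$, which Melfi \cite{Mel99} conjectured to
be realisable. Our first result proves his conjecture.

\begin{theorem}\label{thm:melfi}
There are infinitely many natural numbers $m$ for which $m-6$, $m-2$, $m$, $m+2$ and $m+6$
are all practical.
\end{theorem}

Five large practical numbers cannot lie closer together than this, and we obtain the following
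exact statement.

\begin{corollary}\label{cor:gaps}
One has
$$\liminf_{n\to\infty}\,(P_{n+3}-P_n)=8\quad\text{and}\quad
\liminf_{n\to\infty}\,(P_{n+4}-P_n)=12.$$
\end{corollary}

Earlier work reaches pairs and special triples. Margenstern \cite[Theorem 6]{Mar} showed that
$\{0,h\}$ is realisable for every even $h$, and Pomerance and Weingartner \cite{PW} gave a
lower bound for the number of such pairs, together with an upper bound of the expected order
for $k$-tuples. Melfi \cite{Mel96} proved Margenstern's conjecture that $\{0,\pm2\}$ is
realisable, using numbers of the shape $m=2\cdot3^N$. He later derived the conclusion of
Theorem \ref{thm:melfi} from an unproved hypothesis (see \cite{Mel99} and
\cite[\S2]{Mel04}). We know of no earlier unconditional result for a set with more than three
members. In fact there are realisable sets of every size.

\begin{theorem}\label{thm:long}
There is a natural number $\kappa$ with the following property. Put $v_0=0$ and
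$v_{i+1}=\kappa\, 3^{v_i}$ $(i\ge0)$. Then $v_n-v_i$ is practical whenever $n>i\ge0$. In
particular, for every $k\in\N$ one has
$$\liminf_{n\to\infty}\,(P_{n+k}-P_n)\le v_k<\infty.$$
\end{theorem}

The last assertion is the analogue of the theorem of Maynard \cite{May} and Tao on primes in
bounded intervals. Here, however, the recurring patterns are explicit.

The sets in Theorems \ref{thm:melfi} and \ref{thm:long} are built from powers of $3$. For
triples and quadruples we can dispense with structure of this kind. A set
$\{h_1,h_2,h_3,h_4\}$ is admissible precisely when there is an integer $n_0$ such that each
$n_0+h_j$ is divisible by $4$ or by $6$ (see Lemma \ref{lem:local}). When
$h_1<h_2<h_3<h_4$, we put
\begin{equation}\label{eq:abc}
a=h_4-h_3,\quad b=h_4-h_2,\quad c=h_4-h_1,
\end{equation}
and consider the point $\PP=(0,abc)$ on the elliptic curve
\begin{equation}\label{eq:E}
E:\ Y^2=(X+ab)(X+bc)(X+ca).
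\end{equation}

\begin{theorem}\label{thm:four}
Let $\HH=\{h_1,h_2,h_3,h_4\}$ be admissible, with $h_1<h_2<h_3<h_4$. Suppose either that
$h_1+h_4\le h_2+h_3$, or that $\PP$ has infinite order. Then $\HH$ is realisable.
\end{theorem}

\begin{corollary}\label{cor:three}
\begin{enumerate}
\item[(i)] Whenever $h$ and $k$ are even, there are infinitely many $n$ for which $n$, $n+h$
and $n+k$ are all practical. Thus every admissible triple is realisable.
\item[(ii)] If $\HH$ is an admissible quadruple, then at least one of $\HH$ and $-\HH$ is
realisable.
\item[(iii)] Of the $\asymp x^4$ admissible quadruples contained in $[0,x]$, all but $O(x^3)$
are realisable.
\end{enumerate}
\end{corollary}

The obstacle in Theorem \ref{thm:melfi} is easy to describe. When $m=2\cdot3^N$, the four
neighbours of $m$ are $2(3^N\pm1)$ and $6(3^{N-1}\pm1)$. Their cyclotomic factors serve our
purpose only if both $N$ and $N-1$ are rich in divisors. In \S2 we introduce a class of
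integers with the property that, under mild divisibility conditions, membership passes from an
exponent $e$ to the numbers $y^e\pm1$. These numbers may then be used as exponents in their
turn, and this yields Theorems \ref{thm:melfi} and \ref{thm:long} in \S3. In \S4 we replace
powers of $3$ by powers of a quadratic unit, so as to treat quadruples with a centre of
symmetry. General quadruples are reduced to these in \S5 by quadratic substitutions, and \S6
describes what remains open.

Several ingredients have appeared before. The use of cyclotomic factorisations to produce
practical numbers is due to Melfi \cite{Mel96}, and Sanna \cite{San} has studied practical
terms of Lucas sequences. Our chains of divisors are relatives of those in the work of
Tenenbaum \cite{Ten} on integers and of Thompson \cite{Tho} on $X^n-1$. We also use the fact
that the irreducible factors of $X^e\pm1$ have small relative degree when $\phi(e)/e$ is
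small. This underlies results on smooth numbers of Balog and Wooley \cite{BW}, who distribute
the primes among several coprime exponents, and of Bober, Fretwell, Martin and Wooley
\cite{BFMW}, who apply it to powers in a quadratic order.

\section{Chains of divisors}
We begin with a standard way of enlarging a practical number. As usual, $\sigma(m)$ is the sum
of the divisors of $m$. Stewart \cite{Ste} and Sierpi\'nski \cite{Sie} showed that when $m$ is
practical, every natural number not exceeding $\sigma(m)$ is a sum of distinct divisors of
$m$.

\begin{lemma}\label{lem:basic}
If $m$ is practical and $1\le k\le\sigma(m)+1$, then $km$ is practical.
\end{lemma}

\begin{proof}
Write a natural number not exceeding $km$ as $ku+v$, with $0\le u\le m$ and $0\le v<k$. Then
$v$ is a sum of distinct divisors of $m$, each smaller than $k$, and $ku$ is a sum of distinct
divisors of $km$, each at least $k$.
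\end{proof}

A \emph{chain} from $d$ to $n$ is a sequence of natural numbers
$d=n_0\mid n_1\mid\cdots\mid n_r=n$. Let $T\ge1$. We say that $n$ is \emph{$T$-dense} when
there is a chain from $1$ to $n$ with
$$n_i/n_{i-1}\le Tn_{i-1}\quad(1\le i\le r),$$
and that $n$ is \emph{$T$-layered} when there is a chain from $1$ to $n$ with
$$n_i/n_{i-1}\le\max\{T,\sqrt{n_{i-1}}\}\quad(1\le i\le r).$$
Both properties persist when $T$ is increased. A $T$-layered number remains so when multiplied
by a natural number with no prime factor exceeding $T$. A $T$-dense number $n$ remains so when
multiplied by a natural number not exceeding $Tn$. We shall also use the fact that when
$u\mid v$, both $\lcm(d,v)/\lcm(d,u)$ and $\gcd(d,v)/\gcd(d,u)$ divide $v/u$. The same is true
for monic polynomials.

\begin{lemma}\label{lem:chains}
Let $d$ be a divisor of $n$.
\begin{enumerate}
\item[(i)] If $n$ is $T$-layered and $d\ge T^2$, then there is a chain $(d_i)$ from $d$ to $n$
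with $d_i/d_{i-1}\le\sqrt{d_{i-1}}$ throughout.
\item[(ii)] If $n$ is $T$-layered, and $d$ is practical with $d\ge T$, then $n$ is practical.
\item[(iii)] If $n$ is $T$-dense, and $d$ is practical with $\sigma(d)\ge Td$, then $n$ is
practical.
\item[(iv)] If $n$ is $T$-dense, then $n/d$ is $dT$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(n_i)$ be the chain supplied by the hypothesis on $n$, and put $d_i=\lcm(d,n_i)$. Then
$(d_i)$ is a chain from $d$ to $n$, and
$$d_i/d_{i-1}\le n_i/n_{i-1},\qquad d_{i-1}\ge\max\{d,n_{i-1}\}.$$
This proves (i). In case (ii) we obtain $d_i/d_{i-1}\le d_{i-1}$, and in case (iii) we obtain
$$d_i/d_{i-1}\le Tn_{i-1}\le\frac{\sigma(d)}{d}\,d_{i-1}\le\sigma(d_{i-1}).$$
In either case Lemma \ref{lem:basic} shows inductively that every $d_i$ is practical. For
(iv), put $m_i=\gcd(n/d,n_i)$. Then $(m_i)$ is a chain from $1$ to $n/d$, and
$n_i\mid dm_i$. Hence $m_i/m_{i-1}\le Tn_{i-1}\le dTm_{i-1}$.
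\end{proof}

There is a parallel notion for polynomials. When $H\ge1$, we say that a monic polynomial
$F\in\Z[X]$ is \emph{$H$-layered} when there are monic polynomials
$1=F_0\mid F_1\mid\cdots\mid F_r=F$ in $\Z[X]$ with
\begin{equation}\label{eq:polychain}
\deg F_i-\deg F_{i-1}\le\max\{H,\tfrac14\deg F_{i-1}\}\quad(1\le i\le r).
\end{equation}
Throughout, $\eps$ denotes $1$ or $-1$.

\begin{lemma}\label{lem:values}
Suppose that $X^e+\eps$ is $H$-layered, and that $y\ge3$ is an integer. Then $y^e+\eps$ is
$(y+1)^H$-layered.
\end{lemma}

\begin{proof}
A monic divisor of $X^e+\eps$ in $\Z[X]$ of degree $\delta$ has its roots on the unit circle,
so its value at $y$ is an integer between $(y-1)^\delta$ and $(y+1)^\delta$. Since
$y+1\le(y-1)^2$, it follows from \eqref{eq:polychain} that
$$\frac{F_i(y)}{F_{i-1}(y)}\le\max\bigl\{(y+1)^H,(y-1)^{(\deg F_{i-1})/2}\bigr\}
\le\max\bigl\{(y+1)^H,\sqrt{F_{i-1}(y)}\bigr\}.\qedhere$$
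\end{proof}

The next lemma increases the exponent at no cost in the parameter $H$.

\begin{lemma}\label{lem:subst}
Suppose that $F$ is $H$-layered, that $F(X)$ divides $F(X^k)$, and that
$1\le k\le(\deg F)/(4H)$. Then $F(X^k)$ is $H$-layered.
\end{lemma}

\begin{proof}
Take $F_0,\dots,F_r$ as in \eqref{eq:polychain}, and let $R_i$ be the monic least common
multiple of $F(X)$ and $F_i(X^k)$. By Gauss' Lemma one has $R_i\in\Z[X]$. Also $R_0=F(X)$,
$R_r=F(X^k)$ and $R_{i-1}\mid R_i$. Since $\deg R_{i-1}$ is at least as large as both $\deg F$
and $k\deg F_{i-1}$, we have
$$\deg R_i-\deg R_{i-1}\le\max\{kH,\tfrac14k\deg F_{i-1}\}\le\tfrac14\deg R_{i-1}.$$
The sequence $F_0,\dots,F_r,R_1,\dots,R_r$ therefore has the required property.
\end{proof}

We can now pass from layered exponents to layered polynomials.

\begin{proposition}\label{prop:lift}
Let $a\in\N$, let $q$ be a prime with $8q\phi(a)\le a$, and put $H=2\phi(a)$. Let $T\ge4H$,
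and suppose that $e$ is $T$-layered and divisible by $aq^s$, where $aq^s\ge T^2$. When
$\eps=1$, suppose also that $e/a$ is odd. Then $X^e+\eps$ is $H$-layered.
\end{proposition}

\begin{proof}
The polynomial $X^a+\eps$ is a product of cyclotomic polynomials $\Phi_d$ with $d\mid2a$. Each
has degree at most $\phi(2a)\le H$, so $X^a+\eps$ is $H$-layered. Form a chain from $a$ to $e$
by following $a\mid aq\mid\cdots\mid aq^s$ with the chain of Lemma \ref{lem:chains}(i). If $d$
and $dk$ are consecutive terms, then either $k=q\le a/(4H)$, or else $d\ge T^2$ and
$k\le\sqrt d\le d/T$. In both cases $k\le d/(4H)$. Moreover $X^d+\eps$ divides $X^{dk}+\eps$,
because $k$ is odd when $\eps=1$. The conclusion follows by applying Lemma \ref{lem:subst} at
each step.
\end{proof}

\section{Towers of exponents}
Lemma \ref{lem:values} and Proposition \ref{prop:lift} are designed to be applied alternately.
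The simplest instance gives the long patterns.

\begin{proof}[The proof of Theorem \ref{thm:long}]
Choose $a$ with $16\phi(a)\le a$, and put $H=2\phi(a)$ and $T=\max\{4^H,a\}$. Choose $s$ with
$2^s\ge T^2$, and put $\kappa=a2^s$. The sequence $(v_i)$ is strictly increasing. We show by
induction on $i$ that $v_n-v_i$ is a $T$-layered multiple of $\kappa$ for all $n>i$.

When $i=0$ this is clear, since $v_n$ has no prime factor exceeding $T$. When $i\ge1$, we have
$$v_n-v_i=\kappa\,3^{v_{i-1}}(3^e-1),\quad\text{where}\quad e=v_{n-1}-v_{i-1}.$$
By the inductive hypothesis and Proposition \ref{prop:lift} with $q=2$, the polynomial $X^e-1$
is $H$-layered. Hence $3^e-1$ is $T$-layered, by Lemma \ref{lem:values}, and so is $v_n-v_i$.
This completes the induction.

Each difference $v_n-v_i$ has the practical divisor $2^s\ge T$, and is thus practical by Lemma
\ref{lem:chains}(ii). For every $n>k$, the $k+1$ differences with $0\le i\le k$ lie in an
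interval of length $v_k$.
\end{proof}

For the remaining theorems we need two consecutive exponents, subject to prescribed
congruences. We make repeated use of the following consequence of the binomial theorem, valid
for any prime $q$ and any element $z$ of a commutative ring:
\begin{equation}\label{eq:lte}
\text{if}\quad z\equiv1\md q\quad\text{and}\quad q^\nu\mid u,\quad\text{then}\quad
z^u\equiv1\md{q^{\nu+1}}.
\end{equation}
The essential point in the next lemma is that $H$ does not depend on $M_1$ or $M_2$.

\begin{lemma}\label{lem:pair}
Let $R_1$ and $R_2$ be coprime odd natural numbers. Then there exist $H\in\N$, and coprime odd
natural numbers $a_1$ and $a_2$ with $R_i\mid a_i$, having the following property. Whenever
$M_1$ and $M_2$ are coprime odd natural numbers with $a_i\mid M_i$, there are infinitely many
$N\in\N$ such that
\begin{equation}\label{eq:N}
N\equiv2\md4,\qquad M_1\mid N,\qquad M_2\mid N-1,
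\end{equation}
and such that the four polynomials $X^N\pm1$ and $X^{N-1}\pm1$ are $H$-layered.
\end{lemma}

\begin{proof}
Fix distinct odd primes $q_1$ and $q_2$ not dividing $R_1R_2$. The product $\prod_p(1-1/p)$
diverges to zero. On multiplying $R_1q_1$ and $R_2q_2$ by two disjoint finite collections of
further odd primes, we therefore obtain coprime odd numbers $a_1$ and $a_2$ with
$$R_iq_i\mid a_i,\qquad q_i^2\nmid a_i,\qquad 8q_i\phi(a_i)\le a_i\qquad(i=1,2).$$
Put $H=2\max\{\phi(a_1),\phi(a_2)\}$. Given $M_1$ and $M_2$, choose $y\in\N$ with
$$y\equiv1\md4,\qquad y\equiv-1\md{M_1},\qquad y\equiv0\md{M_2},$$
and put $T=(y+1)^H$. Then $y\ge3$ and $T\ge\max\{4H,a_1\}$. Let $\nu$ be any integer for which
$q_1^\nu$ and $q_2^\nu$ both exceed $T^2$, and define
$$u=a_1q_1^\nu\quad\text{and}\quad N=y^u+1.$$
Since $u$ is odd, the conditions \eqref{eq:N} hold.

The number $u$ is $T$-layered, so $X^u+1$ is $H$-layered by Proposition \ref{prop:lift}. Hence
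$N$ is $T$-layered, by Lemma \ref{lem:values}. Applying \eqref{eq:lte} with $z=-y$, we see
that $q_1^{\nu+1}\mid N$, and so $2a_1q_1^\nu\mid N$. Also $N/(2a_1)$ is odd. Proposition
\ref{prop:lift}, with $a=2a_1$ and $q=q_1$, now shows that $X^N\pm1$ are $H$-layered. Finally,
the odd number $N-1=y^u$ is $T$-layered and divisible by $a_2^u$, hence by $a_2q_2^\nu$. The
same proposition, with $a=a_2$ and $q=q_2$, shows that $X^{N-1}\pm1$ are $H$-layered.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:melfi}]
Apply Lemma \ref{lem:pair} with $R_1=5\cdot11$ and $R_2=3\cdot7\cdot13$. Choose $\nu$ with
$5^\nu\ge4^H$, and put $M_i=a_iR_i^\nu$. Let $N$ be any of the exponents supplied by the
lemma, and put $m=2\cdot3^N$. Then $m$ is practical, by Lemma \ref{lem:basic}, and the numbers
$$m\pm2=2(3^N\pm1)\quad\text{and}\quad m\pm6=6(3^{N-1}\pm1)$$
are $4^H$-layered, by Lemma \ref{lem:values}. Next observe that
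$$-3^2\equiv1\md5,\qquad 3^5\equiv1\md{11},$$
$$-3^3\equiv1\md7,\qquad 3^3\equiv1\md{13}.$$
By \eqref{eq:N}, the integer $N/2$ is an odd multiple of $5^\nu$, the integer $N/5$ is a
multiple of $11^\nu$, and $(N-1)/3$ is an odd multiple of $7^\nu13^\nu$. Thus \eqref{eq:lte}
gives
$$4\cdot5^\nu\mid m+2,\qquad16\cdot11^\nu\mid m-2,\qquad12\cdot7^\nu\mid m+6,\qquad
12\cdot13^\nu\mid m-6.$$
These four divisors are practical, by Lemma \ref{lem:basic}, and each exceeds $4^H$. Lemma
\ref{lem:chains}(ii) therefore shows that $m\pm2$ and $m\pm6$ are practical.
\end{proof}

Corollary \ref{cor:gaps} follows at once. The practical numbers exceeding $2$ lie in the
classes $0$, $4$, $6$ and $8$ modulo $12$, so $P_{n+3}-P_n\ge8$ and $P_{n+4}-P_n\ge12$ for
$n\ge3$. Theorem \ref{thm:melfi} shows that each bound is attained infinitely often.

\section{Symmetric quadruples}
In this section we treat sets of the shape $\{\pm A,\pm C\}$. Let $\tau\ge4$ be an integer,
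and let $\beta$ be the larger root of $X^2-\tau X+1$. Then $\beta$ is a quadratic unit
exceeding $\tau-1$. We first record an analogue of Lemma \ref{lem:values}.

\begin{lemma}\label{lem:lucas}
Suppose that $X^e+\eps$ is $H$-layered. Then $\beta^e+\eps$ is divisible in $\Z[\beta]$ by a
natural number $L$ which is $(\tau+2)^H$-dense and satisfies $L\ge\beta^{e/2-3}$.
\end{lemma}

\begin{proof}
A monic divisor $F\in\Z[X]$ of $X^e+\eps$ factors as $F=D\Psi$, where $D=\gcd(F,X^2-1)$ and
$$\Psi(X)=\prod_\theta(X^2-2X\cos\theta+1)\in\Z[X].$$
Here $\theta$ runs over the numbers in $(0,\pi)$ with $F(e^{i\theta})=0$. Let $\delta$ be the
number of these. Then $X^{-\delta}\Psi(X)$ is a polynomial in $X+X^{-1}$ with integral
coefficients, and so
$$F^\flat=\beta^{-\delta}\Psi(\beta)=\prod_\theta(\tau-2\cos\theta)$$
is a natural number. The map $F\mapsto F^\flat$ is multiplicative, and
$$(\tau-2)^{(\deg F)/2-1}\le F^\flat\le(\tau+2)^{(\deg F)/2}.$$
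Since $\tau+2\le(\tau-2)^4$, the polynomials in \eqref{eq:polychain} satisfy
$$F_i^\flat/F_{i-1}^\flat\le\max\bigl\{(\tau+2)^{H/2},(\tau-2)^{(\deg F_{i-1})/2}\bigr\}
\le(\tau+2)^HF_{i-1}^\flat.$$
Thus $L=(X^e+\eps)^\flat$ is $(\tau+2)^H$-dense. Finally, taking $F=X^e+\eps$, we have
$\beta^e+\eps=D(\beta)\beta^\delta L$. This gives the divisibility. The lower bound follows
because $\delta\le e/2$, $0<D(\beta)\le\beta^2$ and $\beta^e+\eps\ge\beta^{e-1}$.
\end{proof}

The number $L$ is of the order of $\beta^{e/2}$. It will account for half of each integer that
we construct, up to a constant factor, and this is just enough for density. In order to absorb
that constant later by means of Lemma \ref{lem:chains}(iii), we also arrange for divisors $d$
with $\sigma(d)/d$ as large as we please.

\begin{proposition}\label{prop:sym}
Let $A$ and $C$ be integers with $C>0$, and put
$$(x_1,x_2,x_3,x_4)=(-A,A,C,-C).$$
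Let $s\in\N$, and let $S_1,\dots,S_4$ be disjoint finite sets of odd primes, with union $S$.
Then there is a number $K\ge1$ with the following property. For every $B>0$ there are odd
natural numbers $E_1,\dots,E_4$, divisible by no prime of $S$ and satisfying
$\sigma(E_j)\ge BE_j$, such that for every $\nu\in\N$ there are infinitely many $w\in\N$ for
which
\begin{enumerate}
\item[(a)] $w-x_1$ is divisible by $2^s$;
\item[(b)] $w-x_j$ is divisible by $E_j$, and by $q^\nu$ for each $q\in S_j$ $(1\le j\le4)$;
\item[(c)] $w-x_j$ is $K$-dense $(1\le j\le4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $\tau$. Fix distinct primes $p_+,p_-\ge5$ outside $S$. By the Chinese
Remainder Theorem there is an integer $\tau\ge|A|+4$ with $2^s\mid\tau$, with
$$\tau\equiv\begin{cases}0\md q,&\text{when $q\in S_1$,}\\
2\md q,&\text{when $q\in S_2\cup S_3$,}\\
-2\md q,&\text{when $q\in S_4$,}\end{cases}$$
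and such that $p_+$ divides $\tau+2$ exactly once and $p_-$ divides $\tau-2$ exactly once. Let
$\psi:\Z[\beta]\to\Z$ be the additive map with $\psi(1)=A$ and $\psi(\beta)=C$, and put
$$w_N=\psi(\beta^N)\quad\text{and}\quad(u_1,u_2,u_3,u_4)=(-1,1,\beta,-\beta).$$
Since $\psi(u_j)=x_j$, any rational integer dividing $\beta^N-u_j$ in $\Z[\beta]$ also divides
$w_N-x_j$. Solving the recurrence $w_{N+1}=\tau w_N-w_{N-1}$, we find that
$w_N\sim\lambda\beta^N$ as $N\to\infty$, where
$$\lambda=\frac{C-A\beta^{-1}}{\beta-\beta^{-1}}>0.$$
We shall take $w=w_N$ for suitable large $N$.

Next we define $K$. Let $R_1$ be the product of the primes in $S_1\cup S_2$, and $R_2$ the
product of those in $S_3\cup S_4$. Take $H$, $a_1$ and $a_2$ from Lemma \ref{lem:pair}, and
put
$$K=\max\{(\tau+2)^H,2\lambda\beta^7\}.$$
Suppose that $N$ is large, and that $X^N\pm1$ and $X^{N-1}\pm1$ are $H$-layered. The numbers
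$\beta^N-u_j$ are $\beta^N\pm1$ and $\beta(\beta^{N-1}\mp1)$. By Lemma \ref{lem:lucas},
therefore, the integer $w_N-x_j$ has a $K$-dense divisor $L_j\ge\beta^{(N-7)/2}$. Since
$$0<w_N-x_j\le2\lambda\beta^N\le KL_j^2,$$
the complementary divisor is at most $KL_j$. Thus (c) holds for all such $N$.

We now construct the numbers $E_j$. Put $(\eta_1,\eta_2,\eta_3,\eta_4)=(-1,1,1,-1)$. Given $j$
and an odd natural number $J$, consider the primes $\ell$ satisfying
\begin{equation}\label{eq:ell}
\Bigl(\frac{\tau+2}{\ell}\Bigr)=\Bigl(\frac{\tau-2}{\ell}\Bigr)=\eta_j,\qquad
\gcd(\ell-1,J)=1,
\end{equation}
with $\ell\equiv5\md8$ when $j=1$, and $\ell\equiv3\md8$ otherwise. We claim that the sum of
their reciprocals diverges. Indeed, fix $\ell$ modulo $8$ as stated, and require that
$\ell\equiv-1\md p$ for every odd prime $p\ne p_\pm$ dividing $J(\tau^2-4)$. Note that
$p_+\nmid\tau-2$ and $p_-\nmid\tau+2$. By quadratic reciprocity, the symbol
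$\bigl(\frac{\tau\pm2}{\ell}\bigr)$ is then a fixed sign times
$\bigl(\frac{\ell}{p_\pm}\bigr)$. Since $p_\pm\ge5$, the latter symbol takes both signs on the
classes other than $0$ and $1$ modulo $p_\pm$. Thus all our conditions hold for the primes in
some reduced residue class, and the claim follows from Dirichlet's theorem.

For such a prime $\ell$, the discriminant $\tau^2-4$ is a non-zero square modulo $\ell$, so
$X^2-\tau X+1$ has two distinct roots in $\mathbb F_\ell$. Each root $t$ satisfies
$t(\tau+2)=(t+1)^2$, and hence has quadratic character $\eta_j$. By Euler's criterion,
\begin{equation}\label{eq:euler}
\beta^{(\ell-1)/2}\equiv\eta_j\md\ell
\end{equation}
in $\Z[\beta]$. We write $\ell'$ for the odd part of $\ell-1$. Thus $(\ell-1)/2$ is equal to
$2\ell'$ when $j=1$, and to $\ell'$ otherwise.

For $j=1,2$, take $J=a_2$, and let $E_j$ be a product of distinct primes of the above kind,
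lying outside $S$, with
$$\sigma(E_j)/E_j=\prod_{\ell\mid E_j}(1+1/\ell)\ge B.$$
Put $b_1=a_1\prod_{\ell\mid E_1E_2}\ell'$, and note that $b_1$ is odd and coprime to $a_2$.
For $j=3,4$, choose $E_j$ in the same way with $J=b_1$, and put
$b_2=a_2\prod_{\ell\mid E_3E_4}\ell'$. Then $b_1$ and $b_2$ are odd and coprime. Given $\nu$,
we may therefore apply Lemma \ref{lem:pair} with $M_i=b_iR_i^\nu$. We obtain infinitely many
$N$ satisfying \eqref{eq:N}, and (c) holds for all large such $N$.

It remains to verify (a) and (b) for these exponents. Suppose that $\ell\mid E_j$. By
\eqref{eq:N}, the number $(\ell-1)/2$ divides $N$ when $j=1,2$, and divides $N-1$ when
$j=3,4$. The quotient is odd when $j=1$ or $j=4$. Thus \eqref{eq:euler} gives
$\beta^N\equiv u_j\md\ell$ in every case, whence $E_j\mid w_N-x_j$.

We have $-\beta^2\equiv1\md\tau$, and $N/2$ is odd. Hence $\beta^N\equiv-1\md{2^s}$, which
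gives (a). In view of \eqref{eq:lte}, we also have $\beta^N\equiv-1\md{q^\nu}$ for $q\in S_1$.
When $q\in S_2\cup S_3$, one has $(\beta-1)^2=(\tau-2)\beta\equiv0\md q$, and therefore
$$\beta^q\equiv1+(\beta-1)^q\equiv1\md q.$$
It follows from \eqref{eq:lte} that $\beta^e\equiv1\md{q^\nu}$ whenever $q^\nu\mid e$. We take
$e=N$ for $q\in S_2$, and $e=N-1$ for $q\in S_3$. When $q\in S_4$, the same argument applies
to $-\beta$, and shows that $\beta^{N-1}\equiv-1\md{q^\nu}$. Thus
$\beta^N\equiv u_j\md{q^\nu}$ for every $q\in S_j$, and (b) follows.
\end{proof}

\section{Quadratic substitutions}
We now deduce Theorem \ref{thm:four}. It is convenient to change signs, and to seek integers
$n$ for which the four numbers $n-g_j$ are practical. We begin with the local conditions.

\begin{lemma}\label{lem:local}
Let $g_1,\dots,g_4$ and $n_0$ be integers, and suppose that each $n_0-g_j$ is divisible by $4$
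or by $6$. Then there is an index $i$, and an ordering $q_1,\dots,q_4$ of the primes
$3,5,7,11$, with the following property. If $\mu\in\N$, and
$$n\equiv g_i\md{16},\qquad n\equiv g_j\md{q_j^\mu}\quad(1\le j\le4),$$
then each $n-g_j$ has a practical divisor $d_jq_j^\mu$ with $d_j\in\{2,4,6,16\}$.
\end{lemma}

\begin{proof}
If no $n_0-g_j$ is divisible by $4$, then all are congruent to $6$ modulo $12$, and we replace
$n_0$ by $n_0+6$. We may thus choose $i$ with $4\mid n_0-g_i$. Choose $k\ne i$, in such a way
that $4\nmid n_0-g_k$ if this is possible. Put $q_i=11$ and $q_k=3$, and assign $5$ and $7$ to
the other two indices.

For $n$ as in the statement we have $n\equiv n_0\md4$, so every $n-g_j$ is even. If
$4\nmid n-g_j$ for some $j$, then both $n_0-g_j$ and $n_0-g_k$ are divisible by $6$, and so
$n\equiv g_k\equiv g_j\md3$. Hence each $n-g_j$ is divisible by $4$ or by $6$. We may
therefore take $d_i=16$, $d_k=2$, and $d_j\in\{4,6\}$ otherwise. The numbers $d_jq_j^\mu$ are
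practical by Lemma \ref{lem:basic}.
\end{proof}

Since the congruences in this lemma are always soluble, it establishes the criterion for the
admissibility of a quadruple stated in \S1. The converse implication is the case $B=2$ of the
definition.

The next lemma exhibits our quadruple as the image of a symmetric one. The hypotheses of
Theorem \ref{thm:four} are needed only to control the sign of the leading coefficient.

\begin{lemma}\label{lem:interp}
Under the hypotheses of Theorem \ref{thm:four}, there are integers $A>C>0$, and polynomials
$G_1,G_2\in\Q[X]$ each of degree $1$ or $2$, such that $G=G_2\circ G_1$ has positive leading
coefficient and maps $\{\pm A,\pm C\}$ bijectively onto $-\HH$.
\end{lemma}

\begin{proof}
Given rational numbers $y_1<y_2<y_3<y_4$, choose $\rho\in\N$ so that $A=\rho(y_4-y_1)$ and
$C=\rho(y_3-y_2)$ are integers. Put
\begin{equation}\label{eq:G1}
G_1(X)=\frac{y_1+y_4-y_2-y_3}{2(A^2-C^2)}(X^2-A^2)+\frac X{2\rho}+\frac{y_1+y_4}2.
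\end{equation}
Then $G_1$ takes the values $y_1,y_2,y_3,y_4$ at $-A,-C,C,A$, respectively.

If $h_1+h_4\le h_2+h_3$, we take $y_j=-h_{5-j}$ and $G_2(X)=X$. The leading coefficient of
$G_1$ is then positive, whether its degree is $1$ or $2$.

Suppose instead that $\PP$ has infinite order, and recall \eqref{eq:abc} and \eqref{eq:E}. We
use a descent argument familiar from the theory of Diophantine tuples (see \cite{Duj}). The
point $\PP$ lies on the identity component of $E(\mathbb R)$, which is a circle group, so its
odd multiples are dense in that component. One of them therefore has $X$-coordinate $abct$,
with $t$ a positive rational number. The map
$$(X,Y)\mapsto(X+bc,\,X+ca,\,X+ab)$$
extends to a homomorphism from $E(\Q)$ to $(\Q^\times/\Q^{\times2})^3$, by
\cite[Proposition X.1.4]{Sil}. It takes the same value at all odd multiples of $\PP$, namely
$(bc,ca,ab)$. It follows that $1+at$, $1+bt$ and $1+ct$ are rational squares. We now apply
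\eqref{eq:G1} with
$$(y_1,y_2,y_3,y_4)=\bigl(1,\sqrt{1+at},\sqrt{1+bt},\sqrt{1+ct}\bigr),$$
and put $G_2(X)=(X^2-1)/t-h_4$. Then $G_2(y_j)=-h_{5-j}$, and the leading coefficient of $G$
is positive because $t>0$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:four}]
Take $G$ from Lemma \ref{lem:interp}, and apply Lemma \ref{lem:local} to the four elements of
$-\HH$. Any chosen element of the symmetric set $\{\pm A,\pm C\}$ can serve as $x_1$ in
Proposition \ref{prop:sym}, after renaming $A$ and $C$. We may therefore label this set as
$x_1,\dots,x_4$ in the manner of that proposition, and put $g_j=G(x_j)$, in such a way that
the index $i$ of Lemma \ref{lem:local} is $1$.

The polynomial $G_1(X)-G_1(x_j)$ is divisible by $X-x_j$, and in turn divides $G(X)-g_j$.
Hence there exist $\Delta\in\N$, and polynomials $f_j,f_j^*\in\Z[X]$ with positive leading
coefficients, such that
\begin{equation}\label{eq:factor}
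\Delta\,(G(X)-g_j)=(X-x_j)f_j(X)f_j^*(X)\quad(1\le j\le4),
\end{equation}
where $\deg f_j\le1$ and $\deg f_j^*\le1+\deg f_j$.

Put $S_j=\{q_j\}$ for $j=2,3,4$, and let $S_1$ consist of $q_1$ together with the prime
divisors of $\Delta$ exceeding $11$. Choose $s$ so that $2^s$ is the exact power of $2$
dividing $16\Delta$, and take $K$ from Proposition \ref{prop:sym}. In view of the degree
bounds, there is a number $K_1\ge K$ such that, for all large $w$ and every $j$,
\begin{equation}\label{eq:K1}
1\le f_j(w)\le K_1(w-x_j),\qquad1\le f_j^*(w)\le K_1(w-x_j)f_j(w).
\end{equation}
Put $B=\Delta K_1$, and take $E_1,\dots,E_4$ from the proposition. These numbers are coprime
to $2\cdot3\cdot5\cdot7\cdot11\cdot\Delta$. Choose $\mu\in\N$ with $3^\mu\ge\max_jE_j$, and
put $\nu=\mu+\Delta$. Finally, let $w$ be any sufficiently large integer supplied by the
proposition, and put $n=G(w)$.

By \eqref{eq:factor}, the number $\Delta n$ is an integer. For each prime $p\mid\Delta$,
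properties (a) and (b) provide an index $j$ for which $w-x_j$ is divisible by the full power
of $p$ in $\Delta$. Hence $n$ is an integer. The same properties show that
$$n\equiv g_1\md{16}\quad\text{and}\quad n\equiv g_j\md{q_j^\mu E_j}\quad(1\le j\le4).$$
By Lemma \ref{lem:local}, the integer $n-g_j$ is divisible by $D_j=d_jq_j^\mu E_j$, where
$d_jq_j^\mu$ is practical. Since $E_j\le q_j^\mu$, Lemma \ref{lem:basic} shows that $D_j$ is
practical. Moreover $\sigma(D_j)/D_j\ge\sigma(E_j)/E_j\ge B$.

On the other hand, it follows from (c), \eqref{eq:factor} and \eqref{eq:K1} that
$\Delta(n-g_j)$ is $K_1$-dense. Thus $n-g_j$ is $B$-dense, by Lemma \ref{lem:chains}(iv), and
hence practical, by Lemma \ref{lem:chains}(iii). Since $G(w)\to\infty$ as $w\to\infty$, we
obtain infinitely many such $n$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:three}]
For (i), it suffices to consider three integers $h_1<h_2<h_3$ of the same parity. Two of them
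are congruent modulo $4$. Choose $n_0$ modulo $4$ so that the two corresponding sums $n_0+h_j$
are divisible by $4$, and modulo $3$ so that the remaining sum, which is even, is divisible by
$6$. Now adjoin $h_0=h_1-12r$, with $r\in\N$ so large that $h_0+h_3\le h_1+h_2$. The resulting
quadruple is admissible, and Theorem \ref{thm:four} applies.

For (ii), note that $-\HH$ is admissible whenever $\HH$ is, and that at least one of these two
sets satisfies the inequality in Theorem \ref{thm:four}.

For (iii), every quadruple of multiples of $4$ is admissible, so there are $\asymp x^4$
admissible quadruples in $[0,x]$. By Mazur's theorem \cite{Maz}, a rational torsion point of
an elliptic curve over $\Q$ has order at most $12$. Let $W(a,b,c)$ be the product of the
division polynomials of $E$ of orders $2,\dots,12$, evaluated at $\PP$. This is a polynomial
in $a$, $b$ and $c$, and it vanishes at a triple \eqref{eq:abc} precisely when $\PP$ has
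finite order. The tangent to $E$ at $\PP$ has slope $(a+b+c)/2$, so
\begin{equation}\label{eq:2P}
X(2\PP)=\tfrac14(a+b+c)^2-(ab+bc+ca).
\end{equation}
When $(a,b,c)=(1,2,4)$ this equals $-7/4$, which is not an integer, and so $\PP$ has infinite
order by the Nagell--Lutz theorem. Hence $W$ is not identically zero, and it vanishes for only
$O(x^3)$ of the quadruples in $[0,x]$.
\end{proof}

\section{Patterns left open}
The quadruples not covered by Theorem \ref{thm:four} can be described more closely. For these
one has $c<a+b$, and $\PP$ has finite order. Since $E$ has three rational points of order $2$,
and $\PP$ is not among them, Mazur's theorem shows that this order is $3$, $4$, $6$ or $8$. By
\eqref{eq:2P}, order $3$ forces $c=(\sqrt a+\sqrt b)^2$, and order $4$ forces $c=a+b$. Neither
is compatible with $c<a+b$. An admissible quadruple is therefore realisable, except possibly
when $h_1+h_4>h_2+h_3$ and $\PP$ has order $6$ or $8$.

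Such quadruples exist. For $\{0,4,16,36\}$ the triple $(a,b,c)$ is proportional to $(5,8,9)$.
With these values one has $2\PP=(-36,36)$ and $3\PP=(-40,0)$, so that $\PP$ has order $6$.
The substitution \eqref{eq:G1} then has negative leading coefficient, and our theorem applies
only to the reflected set $\{0,-4,-16,-36\}$.

For five or more shifts the general question remains open. Theorems \ref{thm:melfi} and
\ref{thm:long} depend on the special shape of their patterns, and the interpolation
\eqref{eq:G1} has no free parameter left with which to meet a fifth condition. Finally, the
translates constructed here are extremely sparse, and we obtain no lower bound approaching the
order $x/(\log x)^k$ predicted in \cite{PW} for an admissible set of $k$ shifts.

\end{document}
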